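\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\sln}{SL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\irr}{Irr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

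\begin{document}

\title[Intersection density of primitive groups of degree $pq$]{On the intersection density of the remaining primitive groups of degree a product of two odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection density $\rho(G)$ of a transitive group $G$ is the largest size of a set of pairwise agreeing permutations in $G$, divided by the order of a point-stabilizer. Razafimahatratra conjectured that $\rho(G)=1$ for every primitive group of degree $pq$, where $p>q$ are odd primes, and reduced this to four types of socle. We prove the conjecture for three of them. Hence $\rho(G)=1$ unless $p=2q-1\geq 37$ and $G$ is $\psl(2,p)$ or $\pgl(2,p)$ acting on the $2$-subsets of the projective line. For these last groups we prove that $\rho(G)<\frac72$. In particular, the intersection density of primitive groups of degree $pq$ is bounded by an absolute constant.
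\end{abstract}

\maketitle

\section{Introduction}

Let $G\leq\sym(\Omega)$ be a finite transitive group. A subset $\cF\subset G$ is \emph{intersecting} if $gh^{-1}$ fixes a point of $\Omega$ for all $g,h\in\cF$. Following \cite{LSP}, the \emph{intersection density} of $G$ is
\[
\rho(G):=\max\left\{\frac{|\cF|}{|G_\omega|} : \cF\subset G\text{ is intersecting}\right\},
\]
where $\omega\in\Omega$. Cosets of point-stabilizers are intersecting, so $\rho(G)\geq1$. The group $G$ has the \emph{Erd\H{o}s--Ko--Rado (EKR) property} if $\rho(G)=1$. It has the \emph{strict-EKR property} if, in addition, these cosets are the only intersecting sets of maximum size.

Deza and Frankl \cite{DF} showed that $\sym(n)$ has the EKR property, and Meagher, Spiga and Tiep \cite{MST} extended this to all doubly transitive groups. It was conjectured in \cite{MRS} that the property also holds for all transitive groups of degree $pq$, where $p>q$ are odd primes. This is false for imprimitive groups, whose density can be as large as $q$ \cite{HKKMMO}; see also \cite{BMR1}. For primitive groups, Razafimahatratra \cite{R} went through the classification of the possible socles \cite{MS,DKM} and obtained the following.

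\begin{thm}[{\cite[Theorem 1.7]{R}}]\label{thm:old}
Let $G$ be primitive of degree $pq$, where $p>q$ are odd primes. If the action of $\soc(G)$ does not appear in Table~\ref{tab:remaining}, then $\rho(G)=1$.
\end{thm}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Line in \cite[Table 1]{R} & $\soc(G)$ & $(p,q)$ & action\\
\hline\hline
12 & $\mathrm{P}\Omega^\eps(2d,2)$ & $(2^d-\eps,\,2^{d-1}+\eps)$ & singular $1$-spaces\\ \hline
13 & $\psl(2,p)$, $p\equiv1\pmod 4$, $p\geq13$ & $\left(p,\frac{p+1}{2}\right)$ & $2$-subsets of $\pg(1,p)$\\ \hline
15 & $\psl(2,q^2)$ & $\left(\frac{q^2+1}{2},q\right)$ & cosets of $\pgl(2,q)$\\ \hline
18 & $\psl(2,61)$ & $(61,31)$ & cosets of $\alt(5)$\\ \hline
\end{tabular}
\medskip
\caption{The socles left open in \cite{R}.}\label{tab:remaining}
\end{table}

\begin{conj}[{\cite[Conjecture 9.1]{R}}]\label{conj}
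Each group in Table~\ref{tab:remaining} has intersection density $1$.
\end{conj}

To our knowledge, none of the four lines has been settled since. For line 18, the bound obtained in \cite{R} is $\rho\leq2.08$. Line 13 is discussed again in \cite{MR} and, in an equivalent form, in \cite{BMR2}. We know of no earlier upper bound for it that is independent of $p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a primitive group of degree $pq$, where $p>q$ are odd primes. Then $\rho(G)=1$, except possibly when $p=2q-1\geq37$ and $G$ is $\psl(2,p)$ or $\pgl(2,p)$ acting on the $2$-subsets of $\pg(1,p)$. In that case $\rho(G)<\frac72$.
\end{thm}

Thus we prove Conjecture~\ref{conj} for lines 12, 15 and 18. For line 13 we prove it only up to a constant factor, and the exact value remains open. Theorem~\ref{thm:main} is deduced from the next four theorems. The second and the fourth are more general than what is needed, and none of the four proofs uses a computer.

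\begin{thm}\label{thm:orth}
Let $d\geq4$ and $\eps=\pm1$ be such that $2^d-\eps$ and $2^{d-1}+\eps$ are prime. Then $\Omega^\eps(2d,2)$ acting on the singular $1$-spaces has intersection density $1$.
\end{thm}

\begin{thm}\label{thm:subfield}
For every odd prime power $k\geq5$, the group $\psl(2,k^2)$ acting on the cosets of $\pgl(2,k)$ has the strict-EKR property.
\end{thm}

\begin{thm}\label{thm:61}
The group $\psl(2,61)$ acting on the cosets of $\alt(5)$ has intersection density $1$.
\end{thm}

\begin{thm}\label{thm:pairs}
Let $p\geq17$ be a prime and let $\cF\subset\pgl(2,p)$. If any two distinct elements of $\cF$ agree on two points of $\pg(1,p)$, then $|\cF|<\frac72(p-1)$.
\end{thm}

Theorem~\ref{thm:orth} is proved with the weighted Ratio Bound, as in \cite{MST,R}. The new point is that the eigenvalues are controlled by congruences, so that no character table is needed. Theorems~\ref{thm:subfield} and~\ref{thm:61} use the geometry of the determinant on $2\times2$ matrices. For Theorem~\ref{thm:pairs}, we view $\cF$ as an arrangement of curves on $\PP^1\times\PP^1$ and construct a vector field of small degree tangent to all of them.

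The paper is organized as follows. Section~\ref{sect:background} collects the results that we quote, and Section~\ref{sect:primitive} derives Theorem~\ref{thm:main} from the four theorems above. These are proved in Sections~\ref{sect:orth}--\ref{sect:pairs}. Section~\ref{sect:future} describes what is left.

\section{Background results}\label{sect:background}

\subsection{Two bounds on the intersection density}

\begin{lem}[{\cite[Lemma 6.5]{MRS}}]\label{lem:subgroup}
If $S\leq G\leq\sym(\Omega)$ and $S$ is transitive, then $\rho(G)\leq\rho(S)$.
\end{lem}

We use the weighted Ratio Bound \cite{GM} in the following form. The weights may be negative.

\begin{lem}\label{lem:ratio}
Let $G$ be transitive of degree $n$. Let $f$ be a real class function supported on the derangements of $G$, with $f(g)=f(g^{-1})$ and $\sum_g f(g)=n-1$. If
\[
\varphi(\chi):=\chi(1)+\sum_{g\in G}f(g)\chi(g)\geq0\qquad\text{for all }\chi\in\irr(G),
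\]
then $\rho(G)=1$.
\end{lem}

\begin{proof}
The symmetric matrix $A=I+(f(gh^{-1}))_{g,h}$ has row sum $n$ and eigenvalues $\varphi(\chi)/\chi(1)\geq0$. If $v$ is the characteristic vector of an intersecting set $\cF$, then $|\cF|=v^TAv\geq n|\cF|^2/|G|$.
\end{proof}

\subsection{Character values}

For a group $L$ we write $L^\#=L\setminus\{1\}$. The next lemma is part of Brauer's description of the blocks of defect one.

\begin{lem}[{Brauer \cite{Br}; see also \cite[Chapter VII]{Fe}}]\label{lem:brauer}
Let $L$ be a Sylow subgroup of $G$ of odd prime order, and suppose that $C_G(L)=L\times Z$ with $Z$ abelian. Let $\chi\in\irr(G)$ be constant on $L^\#z$ for every $z\in Z$. Then either $\chi$ vanishes on $L^\#Z$, or there are a sign $\delta$ and an $N_G(L)$-orbit $\Theta\subset\irr(Z)$ such that
\[
\chi(yz)=\delta\sum_{\theta\in\Theta}\theta(z)\qquad(y\in L^\#,\ z\in Z).
\]
\end{lem}

\begin{lem}[{Deligne--Lusztig \cite[\S\S6--7]{DL}}]\label{lem:DL}
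Let $G$ be the group of $\F_2$-points of a connected reductive group. Let $\mathbf T$ be a maximal torus defined over $\F_2$, with group of $\F_2$-points $T$.
\begin{enumerate}[(a)]
\item If $t\in T$ is regular and $\chi\in\irr(G)$, then $\chi(t)=\sum_{\theta\in\irr(T)}\langle\chi,R_{\mathbf T}^\theta\rangle\,\theta(t)$.
\item If $\theta\in\irr(T)$ has trivial stabilizer in $N_G(\mathbf T)/T$, then $\pm R_{\mathbf T}^\theta$ is irreducible of degree $|G|_{2'}/|T|$.
\end{enumerate}
\end{lem}

\subsection{The determinant as a quadratic form}

Over a field of odd characteristic, the determinant is a non-degenerate quadratic form on the space of $2\times2$ matrices. Its polar form is
\[
B(x,y)=x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12},
\]
and $B(x,y)=\tr(xy^{-1})\det y$ when $y$ is invertible. We identify $\pgl(2,\cdot)$ with the set of non-singular points of the associated projective space. Two of its elements agree on exactly two points of the projective line if and only if the line joining them contains exactly two singular points.

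\section{Primitive cases}\label{sect:primitive}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The socle $S$ of $G$ is transitive, so $\rho(G)\leq\rho(S)$ by Lemma~\ref{lem:subgroup}. By Theorem~\ref{thm:old}, we may assume that $S$ is in Table~\ref{tab:remaining}.
\begin{enumerate}[$\bullet$]
\item In line 12, the only case with $d\leq3$ is $\Omega^+(6,2)\cong\psl(4,2)$ of degree $35$, which is line 2 of \cite[Table 1]{R} and is settled there. For $d\geq4$ we apply Theorem~\ref{thm:orth}.
\item In line 15, the case $q=3$ is $\alt(6)$ acting on pairs, which is also settled in \cite{R}. For $q\geq5$ we apply Theorem~\ref{thm:subfield}.
\item Line 18 is Theorem~\ref{thm:61}.
\item In line 13, the case $p=13$ was verified in \cite[Section 9.2]{R}, and the next admissible prime is $37$. An element of $\psl(2,p)$ that fixes a $2$-subset either fixes both of its points or is an involution. As $p\equiv1\pmod4$, involutions also have two fixed points. So Theorem~\ref{thm:pairs} applies to every intersecting set. The point-stabilizer has order $p-1$, whence $\rho(S)<\frac72$.\qedhere
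\end{enumerate}
\end{proof}

\section{$\Omega^\eps(2d,2)$ acting on singular $1$-spaces}\label{sect:orth}

In this section we prove Theorem~\ref{thm:orth}. Let $V=\F_2^{2d}$ carry a quadratic form of type $\eps$, and let $G=\Omega(V)$. Put
\[
s=2^{d-1}\geq8,\qquad p=2s-\eps,\qquad q=s+\eps,\qquad n=pq.
\]
Since $3\nmid p$, the integer $d$ is odd if $\eps=1$ and even if $\eps=-1$. The orders of $2$ modulo $p$ and $q$ are $d$ and $2d-2$ in the first case, and $2d$ and $d-1$ in the second. Hence $p$ and $q$ each divide
\[
|G|=2^{d(d-1)}\,p\prod_{i=1}^{d-1}(4^i-1)
\]
exactly once. Let $P$ and $R$ be Sylow subgroups of orders $p$ and $q$.

\subsection{Derangements}

An element of $P^\#$ has $2d$ distinct eigenvalues, none equal to $1$, and its centralizer is the maximal torus $P$.

Under $R$ we have $V=V_1\perp V_0$, where $V_0$ is the fixed space. The space $V_1$ has dimension $2d-2$ and type $-\eps$, and an element of $R^\#$ has distinct eigenvalues on it. So $V_0$ is an anisotropic plane and $\mathrm O(V_0)\cong\sym(3)$. The centralizer of $R$ in $G$ is the maximal torus $R\times Z$, where $Z=\Omega(V_0)$ has order $3$.

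All elements of $P^\#\cup R^\#Z$ are regular semisimple, with centralizer $P$ or $RZ$, and none of them fixes a non-zero singular vector. By the Frattini argument, some element of $\mathrm O(V_1)\setminus\Omega(V_1)$ normalizes $R$. Its product with an involution of $\mathrm O(V_0)$ lies in $N_G(R)$ and inverts $Z$.

\subsection{The irreducible characters}

\begin{lem}\label{lem:chars}
Every $\chi\in\irr(G)$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $\chi(1)\geq|G|_{2'}/(3q)$.
\item $\chi$ takes a constant value $a\in\{0,\pm1\}$ on $P^\#$, and constant values $b$ on $R^\#$ and $b'$ on $R^\#Z^\#$, where $(b,b')\in\{(0,0),\pm(1,1),\pm(2,-1)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi$ is constant on $P^\#$ and on each set $R^\#z$ with $z\in Z$, then (b) holds by Lemma~\ref{lem:brauer}. Otherwise, Lemma~\ref{lem:DL}(a) shows that $\chi$ occurs in some $R_{\mathbf T}^\theta$, where $(L,T)$ is $(P,P)$ or $(R,RZ)$ and $\theta$ is non-trivial on $L$. The group $N_G(\mathbf T)/T$ acts faithfully on $L$, which has prime order, so $\theta$ has trivial stabilizer. By Lemma~\ref{lem:DL}(b), $\chi(1)=|G|_{2'}/|T|$. As $p<3q$, we obtain (a).
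\end{proof}

\subsection{The weights}

Neither $s$ nor $s+\eps$ is divisible by $3$, so $s-\eps$ is. Therefore
\[
\alpha=\frac{p(s+2\eps)}3,\qquad\beta=\frac{4q(s-\eps)}3,\qquad\gamma=\frac{p(s-\eps)}3
\]
are positive integers with $p\mid\alpha$, $p\mid\gamma$ and $q\mid\beta$. They satisfy $\alpha+\beta=n-1$ and $2\alpha+\gamma=n$. It follows that
\begin{equation}\label{eq:cong}
\beta\equiv-1\pmod p,\qquad\alpha\equiv-1\pmod q,\qquad\gamma\equiv2\pmod q.
\end{equation}
For $X\subset G$, let $u_X$ be the probability distribution of a random conjugate of a random element of $X$. Define
\[
f=\beta\,u_{P^\#}+\frac{\eps p}3\,u_{R^\#}+\frac n3\,u_{R^\#Z^\#}.
\]
This class function is invariant under inversion and supported on derangements, and its sum is $\beta+\alpha=n-1$. By Lemma~\ref{lem:ratio}, it suffices to prove that $\varphi(\chi)\geq0$ for every non-trivial $\chi\in\irr(G)$.

Suppose that Lemma~\ref{lem:chars}(a) holds. We have $\sum_g|f(g)|<2n$, and $|\chi(g)|\leq|C_G(g)|^{1/2}\leq\sqrt{3q}$ on the support of $f$. Keeping the factors $i=1,d-2,d-1$ in $|G|$ and using $s\geq8$, we get
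\[
\chi(1)\geq p(s-\eps)\left(\frac{s^2}4-1\right)>2pq\sqrt{3q}.
\]
Hence $\varphi(\chi)>0$.

Suppose that Lemma~\ref{lem:chars}(b) holds. Then $\varphi(\chi)=\chi(1)+a\beta+w$, where $w$ equals $0$, $\pm\alpha$ or $\mp\gamma$ according as $b$ equals $0$, $\pm1$ or $\pm2$. Restricting $\chi$ to $P$ and to $R$ gives $\chi(1)\equiv a\pmod p$ and $\chi(1)\equiv b\pmod q$. By \eqref{eq:cong}, the integer $\varphi(\chi)$ is divisible by $n$. So it is enough to show that $\varphi(\chi)>-n$. We have
\[
\varphi(\chi)\geq\chi(1)-\beta-\max(\alpha,\gamma).
\]
If $\eps=1$, then $\beta+\max(\alpha,\gamma)=n-1$ and we are done. If $\eps=-1$, then $\beta+\max(\alpha,\gamma)=n+2s$. In this case the Landazuri--Seitz bound \cite{LS} gives $\chi(1)\geq(s+1)(\frac s2-1)>2s$. This proves Theorem~\ref{thm:orth}.\qed

\section{$\psl(2,k^2)$ acting on the cosets of $\pgl(2,k)$}\label{sect:subfield}

In this section we prove Theorem~\ref{thm:subfield}. Let $K=\F_{k^2}$, $G=\psl(2,K)$, $H=\pgl(2,k)$ and $V=\mathrm M_2(K)$. Let $\cF\subset G$ be intersecting, with
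\[
m:=|\cF|\geq|H|=k^3-k.
\]
We must show that $\cF$ is a coset of a point-stabilizer.

Choose $\xi\in K^*$ with $\xi^k=-\xi$, and put $\Lambda=\F_k\cup\xi\F_k=\{t\in K:t^2\in\F_k\}$. Let $\widehat\cF$ be the set of matrices that represent an element of $\cF$ and have determinant in $\F_k^*$. Each element of $\cF$ has such a representative, unique up to a factor in $\Lambda\setminus\{0\}$. Since $\tr^2/\det$ takes its values in $\F_k$ on $H$, we have
\begin{equation}\label{eq:real}
B(x,y)\in\Lambda\qquad(x,y\in\widehat\cF).
\end{equation}
The group $G$ has two classes of non-trivial unipotent elements. The class of $\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$ is determined by whether $t$ is a square in $K$, and $H$ meets only one of the two classes. Therefore:
\begin{equation}\label{eq:unip}
\text{all non-trivial unipotent elements of the form $xy^{-1}$, $x,y\in\cF$, are conjugate in $G$.}
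\end{equation}

\subsection{Reduction to a form over $\F_k$}

\begin{lem}\label{lem:span}
The set $\widehat\cF$ spans $V$ over $K$.
\end{lem}

\begin{proof}
Suppose that its span $W$ is a proper subspace. The radical $W_0$ of $W$ has dimension at most $1$. Choose a basis $e_1,\dots,e_j\in\widehat\cF$ of $W$ modulo $W_0$. By \eqref{eq:real}, the map $x\mapsto(B(x,e_i))_i$ shows that the image of $\cF$ in $\PP(W/W_0)$ has at most $((2k-1)^j-1)/(2k-2)$ points. If $W_0=0$, then $j\leq3$ and $m\leq4k^2-2k+1<k^3-k$.

If $W_0=Ke$, then $j\leq2$ and the image has at most $2k$ points. Each fibre has the form $\{x+te:t\in T\}$ with $T\subset K$. Here $ex^{-1}$ is nilpotent and $(x+te)(x+t'e)^{-1}=1+(t-t')ex^{-1}$. By \eqref{eq:unip}, the non-zero differences of $T$ lie in a single square class. For a non-square $\nu$, the map $(t,t')\mapsto t+\nu t'$ is then injective on $T^2$, so $|T|\leq k$. Hence $m\leq2k^2<k^3-k$. Both cases are impossible.
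\end{proof}

An \emph{$\F_k$-form} is the $\F_k$-span $U$ of a $K$-basis of $V$. We regard $\PP(U)\cong\pg(3,k)$ as a subset of $\PP(V)$. We say that an element of $\cF$ \emph{lies in} an $\F_k$-subspace $W$ if it has a representative in $\widehat\cF\cap W$. A non-zero $\F_k$-subspace $W$ of an $\F_k$-form is \emph{rigid} if $\widehat\cF\cap W$ is not contained in the union of two hyperplanes of $W$.

Let $W$ be rigid and $g\in\widehat\cF$. Write $B(g,w)=\lambda(w)+\xi\mu(w)$, where $\lambda,\mu\colon W\to\F_k$ are linear. By \eqref{eq:real}, the product $\lambda\mu$ vanishes on $\widehat\cF\cap W$, so $\lambda=0$ or $\mu=0$. Thus
\begin{equation}\label{eq:rigid}
B(g,W)\subset\F_k\quad\text{or}\quad B(\xi g,W)\subset\F_k.
\end{equation}

\begin{lem}\label{lem:form}
There is an $\F_k$-form $U$ such that $\det(U)\subset\F_k$ and $\cF\subset\PP(U)$.
\end{lem}

\begin{proof}
We first find a rigid $\F_k$-form. Let $W$ be a rigid subspace of largest dimension $j$. The span of a single vector of $\widehat\cF$ is rigid, so $j\geq1$. Suppose that $j\leq3$. By Lemma~\ref{lem:span}, there is a $K$-basis $e_1,\dots,e_4\in\widehat\cF$ whose first $j$ vectors span $W$. By \eqref{eq:real} and \eqref{eq:rigid}, every element of $\cF$ lies in one of the $2^{4-j}$ forms
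\[
\{v\in V: B(v,e_i)\in\F_k\text{ for }i\leq j,\ \ B(v,e_i)\in\xi^{a_i}\F_k\text{ for }i>j\},\qquad a_i\in\{0,1\}.
\]
So some form $U$ contains at least $m/2^{4-j}$ elements of $\cF$. As $U$ is not rigid, these are covered by two planes of $\PP(U)$. One of the two planes, say $\Pi$, contains at least $m/2^{5-j}$ of them. We now use $k\geq5$.
\begin{enumerate}[$\bullet$]
\item If $j=3$, then $m/2>2k^2+k+1$, which is more than two planes can cover.
\item If $j=2$, then $m/8>2k+1$, which is more than two lines can cover. So $\Pi$ is rigid.
\item If $j=1$, then $m/16>k+2$. So three of the elements in $\Pi$ are collinear, and their line is rigid.
\end{enumerate}
Each case is a contradiction. Hence there is a rigid form $U$.

If $g\in\widehat\cF\cap U$, then $B(g,g)\in\F_k^*$, so the first alternative of \eqref{eq:rigid} holds. These vectors span $U$, so $B(U,U)\subset\F_k$. As $B$ is non-degenerate, $U=\{v:B(v,U)\subset\F_k\}$. Now \eqref{eq:rigid} shows that every element of $\cF$ lies in $U$.
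\end{proof}

\subsection{Maximum intersecting sets}

The quadratic space $(U,\det)$ is isometric either to $U^+=\mathrm M_2(\F_k)$ or to the space $U^-$ of Hermitian matrices. Such an isometry extends to $V$. Every isometry of $V$ has the form $v\mapsto avb$ or $v\mapsto av^Tb$, and transposition preserves $U^\pm$. Thus $U=aU^\pm b$ for some $a,b\in\gl(2,K)$.

Suppose that $U=aU^-b$. The set $\cF'=a^{-1}\cF b^{-1}\subset\PP(U^-)$ still satisfies \eqref{eq:unip}. There are $k^3+k$ non-singular points in $\PP(U^-)$, split into two equal classes according to whether $\det$ is a square in $\F_k$. Each non-singular point is on $k+1$ tangent lines, and each tangent line has $k$ non-singular points, all in the same class.

Let $x$ and $x+te$ be on a tangent line with singular point $e$, where $t\in\F_k^*$. Applying a map $v\mapsto gv\bar g^T$ with $g\in\sln(2,K)$, where $\bar c=c^k$, we may assume that
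\[
e=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad x=\begin{bmatrix}*&c\\\bar c&0\end{bmatrix},\qquad\text{so that}\qquad(x+te)x^{-1}=\begin{bmatrix}1&t/\bar c\\0&1\end{bmatrix}.
\]
Now $t/\bar c$ is a square in $K$ if and only if $c\bar c=-\det x$ is a square in $\F_k$. So the two classes of points give different classes of unipotent elements. By \eqref{eq:unip}, in one of the two classes $\cF'$ has at most one point on each tangent line. Double counting shows that it has at most $\frac1k\cdot\frac{k^3+k}2$ points in that class. Hence
\[
m\leq\frac{k^3+k}2+\frac{k^2+1}2<k^3-k,
\]
a contradiction.

Therefore $U=aU^+b$ and $\cF\subset aHb$. Comparing sizes, we get $\cF=aHb$. The unipotent elements of $aHa^{-1}$ then have fixed points, so they are $G$-conjugate to those of $H$. Elements of $\pgl(2,K)\setminus G$ interchange the two unipotent classes, so $a\in G$. Thus $\cF$ is a coset of the point-stabilizer $aHa^{-1}$.\qed

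\section{$\psl(2,61)$ acting on the cosets of $\alt(5)$}\label{sect:61}

In this section we prove Theorem~\ref{thm:61}. Suppose that $\cF$ is intersecting and $|\cF|\geq61$. We represent its elements by matrices in $\sln(2,61)$, up to sign. The quotient of two distinct elements of $\cF$ has order $2$, $3$ or $5$, which means that
\begin{equation}\label{eq:T}
B(y,y')\in\cT:=\{0,\pm1,\pm17,\pm18\}\subset\F_{61}\qquad(y\neq y'\text{ in }\cF).
\end{equation}
This condition is invariant under translation, conjugation and transposition. The element $2$ is a primitive root modulo $61$. The numbers $s_j=2^j+2^{-j}$ satisfy $s_{30-j}=-s_j$, and are as follows.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
s_j&-28&-11&-30&-3&-8&-17&-4&7&-9&1&-19&-18&-26&14&0
\end{array}
\]
We use two facts about the cyclic group $\F_{61}^*/\{\pm1\}$ of order $30$.
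\begin{enumerate}[(F1)]
\item A subset in which all non-trivial quotients have prime order lies in a coset of a subgroup of order $2$, $3$ or $5$.
\item Among any three elements of a coset of the subgroup of order $5$, there are two whose quotient $t$ satisfies $t+t^{-1}=\pm18$.
\end{enumerate}

\begin{lem}\label{lem:triple}
There are three elements of $\cF$ that agree at a point of $\pg(1,61)$ and whose quotients have order $5$.
\end{lem}

\begin{proof}
Suppose not, and translate any given element of $\cF$ to the identity. Every other element of $\cF$ now fixes exactly two of the $62$ points. The elements of $\cF$ fixing a given point have distinct eigenvalues there, modulo $\pm1$, and (F1) applies to these eigenvalues. So a point fixed by an element of order $2$ or $5$ is fixed by no other non-identity element of $\cF$, and every point is fixed by at most two. Let $\cF$ have $a$ elements of order $2$ or $5$, and $b$ elements of order $3$. Then $2a+b\leq62$ and $a+b\geq60$, so $a\leq2$.

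This holds for every element of $\cF$. We can therefore choose greedily $21$ elements whose quotients all have order $3$. On these, the matrix $(B(y,y')^2-1)$ equals $3I_{21}$. But its rank is at most $\binom52+1=11$.
\end{proof}

\subsection{Types}

Take two elements of $\cF$ whose inner product is $\pm18$; they exist by Lemma~\ref{lem:triple} and (F2). We normalize them to $1$ and $x=\operatorname{diag}(27,27^{-1})$. Here $\tr x=18$ and $x^5=-1$. The \emph{type} of any other $y\in\cF$ is the pair $(t_1,t_2)=(B(y,1),B(y,x))\in\cT^2$, up to sign. There are $25$ types. The pair $(t_1,t_2)$ determines the diagonal of $y$, and
\[
c:=y_{11}y_{22}=4(t_1^2+t_2^2-18t_1t_2).
\]
The elements of $\cF$ of a given type form a \emph{fibre}. We choose signs so that all elements of a fibre have the same diagonal.

Suppose that $c\neq1$. An element of the fibre is then determined by its entry $w=y_{12}\neq0$, and two of them have inner product $2c+(1-c)(w/w'+w'/w)$. Put
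\[
J_c=\{j\in\{1,\dots,30\}:2c+(1-c)s_j\in\cT\}.
\]
By \eqref{eq:T}, the logarithms of the entries $w$ form a clique in the Cayley graph of $\mathbb Z_{60}$ with connection set $\pm J_c$. Table~\ref{tab:types} lists these sets. Each is found by looking up the seven numbers $2+(t-2)/(1-c)$, $t\in\cT$, among the $s_j$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|r|l|c|l|c|}
\hline
kind & $c$ & types, up to $t_1\leftrightarrow t_2$ & number & $J_c$ & fibre size\\
\hline\hline
main & $4$ & $(0,1),(1,18),(18,18)$ & 5 & $4,12,24,26$ & $\leq5$\\
 & $-3$ & $(0,17),(1,17),(1,1)$ & 5 & $4,12,16,24$ & $\leq5$\\ \hline
minor & $15$ & $(0,18)$ & 2 & $2,14,16,20$ & $\leq3$\\
 & $19$ & $(1,-1)$ & 1 & $5,9,13,19$ & $\leq2$\\
 & $-5$ & $(18,-18)$ & 1 & $13,19,21$ & $\leq2$\\
 & $-13$ & $(17,17)$ & 1 & $18,29$ & $\leq2$\\
 & $-27$ & $(1,-18)$ & 2 & $7,9$ & $\leq2$\\
 & $5$ & $(1,-17)$ & 2 & $1,6,8,18,30$ & $\leq2$\\
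 & $23$ & $(17,-18)$ & 2 & $2,9,14,22$ & $\leq2$\\ \hline
zero & $0$ & $(0,0)$ & 1 & & $\leq5$\\ \hline
triangular & $1$ & $(17,18),(17,-17)$ & 3 & & $\leq2$\\ \hline
\end{tabular}
\medskip
\caption{The $25$ types.}\label{tab:types}
\end{table}

We justify the last column, and record slightly more.
\begin{enumerate}[$\bullet$]
\item For $c=4$, edges of length $4$ or $26$ are in no triangle. For $c=-3$, edges of length $4$ or $16$ are in no $4$-clique. So a fibre with $c=4$ and at least $3$ elements, or with $c=-3$ and at least $4$ elements, has all its entries $w$ in one coset of $\langle2^{12}\rangle$, a group of order $5$.
\item For $c=15$, the only triangles are the translates of $\{0,2,16\}$, $\{0,14,16\}$ and $\{0,20,40\}$, and there is no $4$-clique. The other minor graphs have no triangle. So the minor fibres contain at most $2\cdot3+9\cdot2=24$ elements in total.
\item In the zero fibre, $w$ is defined up to sign and (F1) applies. So this fibre has at most $5$ elements. If it has at least $4$, then its entries $w$ lie in one coset of $\pm\langle2^{12}\rangle=\langle2^6\rangle$.
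\item If $c=1$, then $y$ is triangular and its diagonal is that of $\pm x^j$ for some $j\in\{2,3,4\}$. Two upper (or two lower) triangular matrices with the same diagonal have inner product $2\notin\cT$. So each of these three fibres has at most $2$ elements.
\end{enumerate}

Finally, for $y$ of type $(t_1,t_2)$ we have
\begin{equation}\label{eq:powers}
B(y,x^2)=18t_2-t_1,\qquad B(y,x^3)=18(t_2-t_1),\qquad B(y,x^4)=t_2-18t_1.
\end{equation}
For the main and zero types, all three numbers are in $\cT$. Among the minor types, the first is in $\cT$ only for $(18,0)$, the second only for $(17,17)$, and the third only for $(0,18)$.

\subsection{Maximum intersecting sets}

We distinguish two cases.

\smallskip
\noindent\emph{Case 1: for some choice of the normalized pair, $\cF$ contains a triangular element $h$ that is not diagonal.}
After transposing if necessary, $h_{12}=0\neq h_{21}$, and $h$ has the diagonal of some $x^j$. If $y$ is of main or zero type, then $B(y,h)=B(y,x^j)-h_{21}w$. By \eqref{eq:T} and \eqref{eq:powers}, $h_{21}w$ is a non-zero element of $\cT-\cT$. Up to sign, these elements are
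\[
1,\ 2,\ 16,\ 17,\ 18,\ 19,\ 25,\ 26,\ 27,\qquad\text{with logarithms}\qquad0,\ 1,\ 4,\ 17,\ 13,\ 26,\ 14,\ 11,\ 18\pmod{30}.
\]
No residue modulo $6$ occurs three times in the second list. So no main or zero fibre has three entries $w$, distinct up to sign, in one coset of $\langle2^6\rangle$. Hence the fibres with $c=4$, $-3$ and $0$ have at most $2$, $3$ and $3$ elements, respectively. Adding the pair $\{1,x\}$ and the triangular and minor fibres, we get
\[
|\cF|\leq5\cdot2+5\cdot3+3+2+6+24=60.
\]

\noindent\emph{Case 2: for every choice of the pair, all triangular elements of $\cF$ are diagonal.}
They then lie in $\langle x\rangle$. Choose the pair so that $l=|\cF\cap\langle x\rangle|$ is as large as possible. By Lemma~\ref{lem:triple} and (F2), we have $l\geq3$. If $l\geq4$, then all minor fibres are empty by \eqref{eq:powers}, and $|\cF|\leq l+5+50\leq60$. If $l=3$, then at most one minor fibre is non-empty. Moreover, the zero fibre has at most $3$ elements, since otherwise (F1) and (F2) would give a pair with $l\geq4$. Thus $|\cF|\leq3+3+3+50=59$.

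\smallskip
Both cases contradict $|\cF|\geq61$. This proves Theorem~\ref{thm:61}.\qed

\section{$\psl(2,p)$ acting on $2$-subsets}\label{sect:pairs}

In this section we prove Theorem~\ref{thm:pairs}. The ingredients have classical sources. Logarithmic Chern numbers of arrangements of curves go back to Hirzebruch \cite{Hi}. The destabilizing line bundle is an instance of Bogomolov instability \cite{Bo}, studied in positive characteristic by Shepherd-Barron \cite{SB}; the case that we need follows directly from Riemann--Roch. The polynomial $\kappa$ below is a Frobenius variant, in the spirit of St\"ohr and Voloch \cite{SV}, of the extactic curve of a vector field \cite{Pe}. The polynomial method has recently given sharp point--line incidence bounds in positive characteristic \cite{Le}, but we do not use them.

Put $r=p-1\geq16$ and $N=p+1$. Suppose that the theorem fails. Passing to a subset, we may assume that
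\[
m:=|\cF|=\tfrac72r.
\]
We work over $\overline\F_p$, with affine coordinates $(x,y)$ on $Y=\PP^1\times\PP^1$, and we set
\[
u=x^p-x,\qquad v=y^p-y.
\]
For $g\in\cF$, write $g(x)=(\alpha x+\beta)/(\gamma x+\delta)$ with coefficients in $\F_p$. Let $\ell_g=\gamma x+\delta$, and let $f_g=\ell_gy-\alpha x-\beta$ be the equation of the graph $C_g$ of $g$. The polynomials $f_g$ are irreducible, pairwise non-proportional, and of degree $1$ in each variable.

\subsection{A vector field of small degree}

\begin{prop}\label{prop:field}
There are integers $d_1,d_2$ with $d_1+d_2<3r$, and polynomials $a,b\in\overline\F_p[x,y]$, not both zero, of bidegrees at most $(d_1-r,d_2)$ and $(d_1,d_2-r)$, such that the derivation
\[
\theta=au\,\partial_x+bv\,\partial_y
\]
preserves the ideal $(f_g)$ for every $g\in\cF$.
\end{prop}

\begin{proof}
\emph{Step 1: Chern numbers.} Two graphs $C_g$ and $C_h$ have intersection number $2$ and share two $\F_p$-points. So they meet transversally at these points and nowhere else. If $n_P$ denotes the number of graphs through $P\in Y(\F_p)$, then
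\begin{equation}\label{eq:moments}
\sum_Pn_P=mN,\qquad\sum_Pn_P(n_P-1)=2m(m-1).
\end{equation}
Let $X$ be the blow-up of $Y$ at its $N^2$ rational points, with exceptional curves $E_P$. Let $H$ be the pull-back of $\cO(1,1)$; it is nef and $H^2=2$. Let $D$ be the sum of the strict transforms of the $m$ graphs. Let $R$ be the sum of the strict transforms of the $2N$ fibres of the two projections over rational points. Then $\Delta=D+R$ is a disjoint union of $m+2N$ smooth rational curves, and
\[
D=mH-\sum n_PE_P,\qquad R=NH-2\sum E_P,\qquad K_X=-2H+\sum E_P.
\]
The rank two bundle $\cE=\Omega^1_X(\log\Delta)$ has first Chern class
\begin{equation}\label{eq:K}
K:=K_X+\Delta=(m+r)H-\sum(n_P+1)E_P=D+\tfrac12R+\tfrac{r-2}2H.
\end{equation}
Its second Chern class is $c_2=c_2(X)-2(m+2N)$, where $c_2(X)=4+N^2$. Using \eqref{eq:moments}, we find
\[
K^2=m(r-4)+r^2-4r-4=\tfrac92r^2-18r-4,\qquad c_2=r^2-2m=r^2-7r.
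\]
In particular, $K^2>0$ and $K^2-4c_2=\frac12r^2+10r-4>0$.

\smallskip
\emph{Step 2: instability.} Choose a divisor $A$ such that $\Delta+2A=\eta H-\sum_{n_P\text{ odd}}E_P$ with $\eta\in\{0,1\}$. Then $(\Delta+2A)^2\geq-N^2$. Since $K_X^2=8-N^2$ and $\chi(\cO_X)=1$, Riemann--Roch gives
\[
\chi(\cE(A))=\tfrac14\left((\Delta+2A)^2+N^2+K^2-4c_2\right)>0.
\]
So $h^0(\cE(A))>0$ or $h^2(\cE(A))>0$. By Serre duality and $\cE^\vee\cong\cE(-K)$, the latter means that $h^0(\cE(-\Delta-A))>0$. Hence $\cE$ contains a line bundle $L_0$ equal to $-A$ or to $\Delta+A$. In both cases
\[
2L_0\cdot H\geq\Delta\cdot H-2>\Delta\cdot H-4=K\cdot H.
\]
Let $L$ be the saturation of $L_0$ and put $M=K-L$. There is an exact sequence
\[
0\longrightarrow L\longrightarrow\cE\longrightarrow\mathcal I_Z\otimes M\longrightarrow0
\]
with $Z$ finite. We have $(L-M)\cdot H>0$ and $L\cdot M\leq c_2$, so that $(L-M)^2\geq K^2-4c_2>0$. Thus $L-M$ and $K$ both lie in the positive cone. The Hodge index theorem gives
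\begin{equation}\label{eq:hodge}
K^2-2M\cdot K=(L-M)\cdot K\geq\sqrt{K^2(K^2-4c_2)}.
\end{equation}

\emph{Step 3: the degree of $M$.} Let $C$ be a component of $\Delta$. The bundle $\cE|_C$ is an extension of $\cO_C$ by $\Omega^1_C\cong\cO(-2)$. It has a non-zero map to $M|_C$, because $Z$ is finite. So $M\cdot C\geq-2$. Suppose that $M\cdot H\geq3r$. By \eqref{eq:K},
\[
M\cdot K\geq-2m-2N+\tfrac{r-2}2\cdot3r=\tfrac32r^2-12r-4.
\]
The left-hand side of \eqref{eq:hodge} is then at most $\frac32r^2+6r+4$. However,
\[
K^2(K^2-4c_2)-\left(\tfrac32r^2+6r+4\right)^2=2r(9r^2-124r-8)>0
\]
for $r\geq16$. This contradiction shows that $M\cdot H<3r$.

\smallskip
\emph{Step 4: descent to $Y$.} The map $\cE\to M$ is a non-zero section of $T_X(-\log\Delta)\otimes M$. Away from the exceptional curves, $M$ is $\cO(d_1,d_2)$ with $d_1+d_2=M\cdot H$. The vector fields on $Y$ tangent to the $2N$ fibres form the bundle $\cO(-r,0)\oplus\cO(0,-r)$, generated on the affine plane by $u\partial_x$ and $v\partial_y$. On $Y\setminus Y(\F_p)$ we thus obtain a section of $\cO(d_1-r,d_2)\oplus\cO(d_1,d_2-r)$, and it extends across the finite set $Y(\F_p)$. Its components are $a$ and $b$. By construction, $\theta$ is tangent to every $C_g$.
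\end{proof}

\subsection{The extactic polynomial}

On $C_g$ we have $dy/dx=(\det g)/\ell_g^2$ and $v=g(x^p)-g(x)=(\det g)\,u/\ell_g^{p+1}$. So the tangency of $\theta$ gives
\begin{equation}\label{eq:tangent}
b\equiv\ell_g^{\,r}a\pmod{f_g}.
\end{equation}
Define
\begin{align*}
\kappa(a,b)&=a\theta(b)-b\theta(a)-ab(a-b)\\
&=a^2ub_x+abvb_y-abua_x-b^2va_y-a^2b+ab^2.
\end{align*}
Note that $\kappa(ha,hb)=h^3\kappa(a,b)$ for every polynomial $h$.

\begin{lem}\label{lem:kappa}
The polynomials of Proposition~\ref{prop:field} satisfy $\kappa(a,b)=0$.
\end{lem}

\begin{proof}
Fix $g\in\cF$, write $\ell=\ell_g$, and compute modulo $f_g$. Applying $\theta$ to \eqref{eq:tangent} gives $\theta(b)\equiv\ell^r\theta(a)-\gamma\ell^{r-1}ua^2$. Hence $a\theta(b)-b\theta(a)\equiv-\gamma\ell^{r-1}ua^3$. On the other hand,
\[
ab(a-b)\equiv a^3\ell^{r-1}(\ell-\ell^p)=-\gamma\ell^{r-1}ua^3.
\]
So each of the $m$ polynomials $f_g$ divides $\kappa(a,b)$. The bidegree of $\kappa(a,b)$ is at most $(3d_1-r,3d_2-r)$. Since $d_1+d_2<3r$, one of these two numbers is less than $\frac72r=m$.
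\end{proof}

The solutions of $\kappa=0$ of small degree can be described completely.

\begin{lem}\label{lem:solutions}
Let $a,b$ be non-zero coprime polynomials with $\kappa(a,b)=0$. Suppose that $\deg_xa<r$, $\deg_yb<r$, $\deg_ya<2r$ and $\deg_xb<2r$. Then there are non-zero polynomials $h$ and $w$, with $w$ of degree at most $1$ in each variable, such that
\[
ha=w(x,y^p),\qquad hb=w(x^p,y).
\]
\end{lem}

\begin{proof}
Reducing $\kappa=0$ modulo $a$ and modulo $b$, we see that $va_y=A_1a$ and $ub_x=A_2b$ for some polynomials $A_1,A_2$. Dividing $\kappa$ by $ab$ gives
\begin{equation}\label{eq:linear}
(A_2-1)a-ua_x=(A_1-1)b-vb_y.
\end{equation}
Write $b=b^*\prod_{c\in\F_p}(x-c)^{e_c}$ with $b^*$ coprime to $u$. Then $b^*$ divides $ub^*_x$, hence also $b^*_x$, and so $b^*_x=0$. Therefore $A_2=\sum_ce_c\,u/(x-c)$ and $A_2(c)=-e_c$.

Suppose that $e_c>0$. The right-hand side of \eqref{eq:linear} vanishes at $x=c$, while $a(c,y)\neq0$ by coprimality. So $e_c\equiv-1\pmod p$. As $\deg_xb<2p-2$, this happens for at most one $c$. Consequently, there is a non-zero $h_1(x)$ of degree at most $1$ with $(h_1b)_x=0$. By symmetry, there is a non-zero $h_2(y)$ of degree at most $1$ with $(h_2a)_y=0$.

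Put $h=h_1h_2$, $\tilde a=ha$ and $\tilde b=hb$. Then $\tilde a_y=\tilde b_x=0$, and $\kappa(\tilde a,\tilde b)=0$ becomes
\begin{equation}\label{eq:last}
\tilde a+u\tilde a_x=\tilde b+v\tilde b_y.
\end{equation}
Differentiating in $x$ gives $u\tilde a_{xx}=0$. Since $\deg_x\tilde a<p$, it follows that $\deg_x\tilde a\leq1$. Since $\tilde a_y=0$ and $\deg_y\tilde a<2p$, we get $\tilde a=w(x,y^p)$ with $w$ of degree at most $1$ in each variable. Similarly, $\tilde b=w'(x^p,y)$. Now \eqref{eq:last} reads $w(x^p,y^p)=w'(x^p,y^p)$, so $w=w'$.
\end{proof}

\subsection{Maximum intersecting sets}

\begin{lem}\label{lem:plane}
A plane of $\PP(\mathrm M_2(\F_p))$ contains at most $p$ elements of $\cF$.
\end{lem}

\begin{proof}
If the plane is tangent to the quadric $\det=0$, then its invertible elements all map one given point of $\pg(1,p)$ to another given point. After translation they are affine maps, and those in $\cF$ have distinct slopes. So there are at most $p-1$ of them.

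Otherwise, the plane meets the quadric in a non-singular conic. There are $(p^2+p+2)/2$ lines in the plane that are not secants, and each contains at most one element of $\cF$. Every point off the conic is on at least $(p+1)/2$ of these lines. So the plane contains at most $(p^2+p+2)/(p+1)<p+1$ elements of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $a,b$ be as in Proposition~\ref{prop:field}. If one of them is zero, then by \eqref{eq:tangent} the other is divisible by every $f_g$. This is impossible, because $\min(d_1,d_2)<m$. So $d_1,d_2\geq r$, and hence $d_1,d_2<2r$.

The greatest common divisor of $a$ and $b$ has bidegree at most $(d_1-r,d_2-r)$, so it is divisible by fewer than $r/2$ of the $f_g$. Divide $a$ and $b$ by it. Then \eqref{eq:tangent} still holds for more than $3r$ elements $g\in\cF$. By Lemma~\ref{lem:kappa}, the new pair satisfies the hypotheses of Lemma~\ref{lem:solutions}. So for each of these $g$,
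\[
w(x^p,g(x))=\ell_g^{\,r}\,w(x,g(x)^p).
\]
Write $w(x,y)=(x,1)W(y,1)^T$ with $W\neq0$, and regard $g$ as the matrix $\left[\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right]$. Multiplying by $\ell_g$, we obtain
\[
(x^p,1)\,Wg\,(x,1)^T=(x,1)\,Wg\,(x^p,1)^T,
\]
that is, $Wg$ is symmetric. This is a non-trivial linear condition on $g$, so its solutions over $\F_p$ lie in a plane. That plane contains more than $3r>p$ elements of $\cF$, contrary to Lemma~\ref{lem:plane}.
\end{proof}

\section{Future work}\label{sect:future}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj} is now equivalent to a positive answer to the following question. The question is a special case of a conjecture in \cite[Section 9.2]{R}.

\begin{qst}
Let $p\geq37$ and $\frac{p+1}2$ be prime. If any two distinct elements of $\cF\subset\psl(2,p)$ agree on two points of $\pg(1,p)$, is $|\cF|\leq p-1$?
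\end{qst}

We end with three observations on this question.

First, the weighted Ratio Bound cannot answer it. Consider the class function equal to $1$ at the identity, to $1/p$ on the elements with exactly two fixed points, and to $0$ elsewhere. By the character table of $\psl(2,p)$, it has non-negative inner product with every irreducible character, and its sum is $(p-1)^2/4$. So no weighting from the conjugacy class scheme gives a bound below $(p-1)^2/4$.

Second, a proof must use the hypothesis $\cF\subset\psl(2,p)$, which Theorem~\ref{thm:pairs} does not. Indeed, there is a known construction in $\pgl(2,p)$ of size about $\frac32p$ (compare the open problems in \cite[Chapter 16]{GM}). Choose $S\subset\F_p^*$ of size $(p-3)/2$ with $S\cap S^{-1}=\varnothing$. For each of the ordered pairs $(0,1)$, $(1,\infty)$ and $(\infty,0)$, take the maps that fix both points and have multiplier in $S$ at the first. Any two of these maps agree on two points. Hence the constant $\frac72$ in Theorem~\ref{thm:pairs} cannot be lowered below $\frac32$.

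Third, the bound $p-1$ is not attained only by cosets of point-stabilizers. For $p=61$, a subgroup $\alt(5)$ is also an intersecting set of size $p-1$.

\end{document}
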